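\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{Minimax Batch Regret of Markov Sources\\ without Positivity Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Batch regret measures how well a predictor trained on $n$ independent sequences of length $\ell$ predicts one more sequence from the same unknown source. Bondaschi and Gastpar determined its minimax value to first order for binary Markov sources whose transition probabilities are at least a fixed $\delta>0$, when $n$ and $\ell$ both grow. We remove the restrictions on the transitions, the alphabet and the batch size. For the class of all Markov sources on $k$ states, the minimax batch regret equals $n^n/(n+1)^{n+1}$ times $\log\log\ell$ if $k=2$, and the same factor times $\binom{k-1}{2}\log\ell$ if $k\geq3$. The error is $O_k(1/n)$, uniformly in $n$ and $\ell$. We then find the order of the regret for every $\delta$, and extend the earlier constants to all alphabets and to vanishing $\delta$. For binary sources with a free initial law, the earlier formula stops holding when $n\ell\delta$ falls below $\log\log\log\ell$. Finally, we show that conditional additive smoothing with a fixed bias is not minimax on the full class, whereas the bias $1/\log\ell$ is first-order minimax for every $k\geq3$.
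\end{abstract}

\section{Introduction}
\IEEEPARstart{U}{niversal} prediction asks for one probability assignment whose logarithmic loss is close to that of the true source, whichever member of a given class the source may be. In the batch version of the problem \cite{BG24,BG26}, modeled on the way language models are trained and tested, the predictor first sees $n$ independent sequences of length $\ell$. Its excess loss on a further independent sequence is its \emph{batch regret}.

For Markov sources, the sharpest available result is due to Bondaschi and Gastpar \cite[Theorem~16]{BG26}. Suppose that the chain is binary, that every transition probability is at least a fixed $\delta>0$, and that $n,\ell\to\infty$. Then the minimax batch regret is asymptotic to $1/n$ for a known or stationary initial law, and to $3/(2n)$ for a free one. Each parameter costs $1/(2n)$, and the length $\ell$ plays no role.

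Without the bound $\delta$, counting parameters gives the wrong answer. The test sequence may enter states that the training batch missed, and the transitions out of those states must then be learned from scratch. This can happen with probability of order $1/n$, at a cost that grows with $\ell$. In this paper we determine that cost, with its exact constant, for every alphabet and every batch size.

\subsection{Main contributions}
In Section~\ref{sec:full} we prove that the minimax batch regret of all $k$-state Markov sources, with free or stationary initial law, is
\begin{equation}\label{eq:intro}
\frac{n^n}{(n+1)^{n+1}}\times
\begin{cases}\log\log\ell,&k=2,\\[2pt] \binom{k-1}{2}\log\ell,&k\geq3,\end{cases}
\end{equation}
up to an additive $O_k(1/n)$, for all $n\geq1$ and $\ell\geq3$. Hence \eqref{eq:intro} is asymptotically exact as $\ell\to\infty$, whether $n$ is fixed or grows at any rate. We also treat known initial laws, for which the answer depends on the support. In Section~\ref{sec:delta} we connect \eqref{eq:intro} with the parametric behavior. Theorem~\ref{thm:order} gives the order of the regret for every $\delta$. Theorem~\ref{thm:param} gives the parametric constants for every $k$ and for vanishing $\delta$, and contains \cite[Theorem~16]{BG26} as a special case. In Section~\ref{sec:beta} we compute the regret of conditional add-$\beta$ estimators on the full class. For memoryless sources the best bias is slightly above $1/2$ \cite{Kri98,BG26}; here it must tend to zero.

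\subsection{Related work}
For memoryless sources, next-token regret was analyzed by Krichevsky \cite{Kri98} and by Braess and Sauer \cite{BS04}, and first-order minimax batch regret by Fogel and Feder \cite{FF24}. For unrestricted Markov sources, averaging the conditionals of a universal code as in \cite{YB99} gives batch regret $O_k(\log(n\ell)/n)$. We know of no earlier sharp result for this class. Learning from several trajectories has also been studied for parameter recovery \cite{SZZMT25} and for finite autoregressive classes \cite{XYZ26}.

The closest phenomena occur in a different problem, the prediction of one token from a single trajectory of length $m$. There the minimax risk has order $(\log\log m)/m$ for two states, as shown by Falahatgar et al.\ \cite{FOPS16} (see also \cite{HOP18}), and order $k^2\log(m/k^2)/m$ for $k\geq3$, as shown by Han, Jana and Wu \cite{HJW21}. These results hold up to constant factors. Our converse adapts two of their ideas: a prior spread over many scales \cite{FOPS16,HOP18}, and a smaller chain hidden behind a rare transition \cite{HJW21}. A bias of inverse logarithmic size also appears in \cite{FOPS16}.

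Most of our work goes into the matching upper bound, for which no mixing estimate is available. It rests on an inequality for random sets (Lemma~\ref{lem:sets}) and on a relative form (Lemma~\ref{lem:hit}) of the hitting-time bound of Norris, Peres and Zhai \cite[Proposition~1.1]{NPZ14}. We also use the classical construction of a chain from i.i.d.\ lists of successors \cite{Bil61}.

\section{Background}
Logarithms are natural and $\log^+x=\log\max\{x,1\}$. The alphabet $\cX$ has $k\geq2$ letters, $n\geq1$, $\ell\geq3$, and $T=\ell-1$. Unless indicated otherwise, $c$ and $C$ are positive constants that depend only on $k$ and may change between occurrences.

\subsection{Markov classes and batch regret}
A source $\theta=(\nu,P)$ has law $p_\theta(x^\ell)=\nu(x_1)\prod_{t=1}^{T}P(x_{t+1}\mid x_t)$. The training sequences $\bm X^n=(\bm X_1,\dots,\bm X_n)$ and the test sequence $\bm Y$ are i.i.d.\ with law $p_\theta$. Put
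\[
R_{n,\ell}(\hat p,\theta)=\E\log\frac{p_\theta(\bm Y)}{\hat p(\bm Y\mid\bm X^n)},\qquad
R_{n,\ell}(\cM)=\inf_{\hat p}\sup_{\theta\in\cM}R_{n,\ell}(\hat p,\theta).
\]
As in \cite{BG26}, the classes $\cM^{\rm free}_\delta$, $\cM^{\rm stat}_\delta$ and $\cM^{\rm known}_{\delta,\nu_0}$ consist of the sources with all entries of $P$ at least $\delta$ and with, respectively, arbitrary $\nu$, $\nu P=\nu$, and $\nu=\nu_0$. We allow $\delta=0$. By the conditional regret-capacity theorem \cite[Sec.~IV]{BG26}, every prior on $\cM$ satisfies
\begin{equation}\label{eq:cap}
R_{n,\ell}(\cM)\geq I(\theta;\bm Y\mid\bm X^n).
\end{equation}

Let $N_{hj}$ and $V_{hj}$ count the transitions $h\to j$ in the training batch and in the test sequence. The numbers of departures from $h$ are $N_h=\sum_jN_{hj}$ and $V_h=\sum_jV_{hj}$. Let $u_h=\PP(V_h\geq1)$, and let $g_h\in[1,T]$ be the mean of $V_h$ for the chain started at $h$. The set of \emph{new states} is
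\[
S=\{h:N_h=0,\ V_h\geq1\}.
\]
It is always a proper subset of $\cX$, and
\begin{equation}\label{eq:kappa}
\PP(h\in S)=u_h(1-u_h)^n\leq\kappa_n\triangleq\max_{0\leq u\leq1}u(1-u)^n=\frac{n^n}{(n+1)^{n+1}}.
\end{equation}
Note that $1/(e(n+1))\leq\kappa_n\leq1/(en)$.

\subsection{Estimators for memoryless sources}
Let $w$ be a string of length $v\geq1$ over $r\leq k$ letters, with counts $v_j$. Let $p_{\rm ML}(w)=\prod_j(v_j/v)^{v_j}$ be its largest i.i.d.\ probability. The sequential add-$\beta$ rule assigns it probability
$K_\beta(w)=\frac{\Gamma(r\beta)}{\Gamma(v+r\beta)}\prod_j\frac{\Gamma(v_j+\beta)}{\Gamma(\beta)}$.
With $L_\beta=1+\log^+(1/\beta)$, Stirling's formula gives, uniformly for $0<\beta\leq\bar\beta$,
\begin{equation}\label{eq:stirling}
\log\frac{p_{\rm ML}(w)}{K_\beta(w)}=\Big(r\beta-\frac12\Big)\log v+\Big(\frac12-\beta\Big)\sum_j\log^+v_j+O_{k,\bar\beta}(L_\beta).
\end{equation}
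For the Krichevsky--Trofimov rule $\beta=1/2$ this is $\frac{r-1}{2}\log v+O_k(1)$.

Given $m$ i.i.d.\ samples from a law $p$ on $\cX$, with counts $B_{m,j}$, the Braess--Sauer rule is
\begin{equation}\label{eq:BS}
q_m(j)=\frac{B_{m,j}+b(B_{m,j})}{m+\sum_ib(B_{m,i})},\qquad b(0)=\tfrac12,\quad b(1)=1,\quad b(i)=\tfrac34\ \ (i\geq2).
\end{equation}
For fixed $k$ and $m\to\infty$ it satisfies (\cite{BS04}; see also \cite{KOPS15})
\begin{equation}\label{eq:BSrisk}
\sup_p\E D(p\|q_m)=\frac{k-1+o(1)}{2m}.
\end{equation}

\section{Optimal batch regret for unrestricted Markov sources}\label{sec:full}
The cost of meeting $s$ new states will be
\[
\Lambda_0=0,\qquad\Lambda_1=\log\log\ell,\qquad\Lambda_s=\binom s2\log\ell\quad(s\geq2).
\]

\begin{theorem}[Minimax batch regret of all Markov sources]\label{thm:main}
For all $k\geq2$, $n\geq1$ and $\ell\geq3$, and for $\cM=\cM_0^{\rm free}$ or $\cM=\cM_0^{\rm stat}$,
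\begin{equation}\label{eq:main}
\big|R_{n,\ell}(\cM)-\kappa_n\Lambda_{k-1}\big|\leq\frac Cn.
\end{equation}
If $\nu_0$ vanishes at exactly $s$ states and $\eta$ is its smallest positive mass, then
\begin{equation}\label{eq:known}
-\frac Cn\leq R_{n,\ell}(\cM^{\rm known}_{0,\nu_0})-\kappa_n\Lambda_s\leq\frac Cn+k(1-\eta)^n\Lambda_{k-1}.
\end{equation}
In particular, \eqref{eq:main} also holds when the initial state is fixed and known.
\end{theorem}

\emph{Remark.} The theorem is unchanged if only strictly positive matrices are admitted. Indeed, the regret of a predictor is lower semicontinuous in $p_\theta$, and the laws of positive chains are dense in each class. In the stationary class, density follows by mixing the law of $(X_1,X_2)$ with the uniform law on $\cX^2$.

The lower bounds are proved in Appendix~\ref{app:lower}. For the upper bounds we first need a code for the successors of a new state. It should pay only for the parameters inside $S$, because transitions that leave $S$ turn out to be few. For $1\leq v\leq T$, define
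\[
\psi(v)=\min\big\{2\log(1+\log(T/v)),\ \log\log\ell\big\}.
\]

\begin{lemma}\label{lem:code}
For every nonempty proper $B\subset\cX$ there is a mixture $Q_B$ of i.i.d.\ laws such that every string $w$ of length $v\in[1,T]$ with $j$ symbols outside $B$ satisfies
\[
\log\frac{p_{\rm ML}(w)}{Q_B(w)}\leq\frac{|B|-1}{2}\log v+\psi(v)+C\log(2+j).
\]
\end{lemma}
\begin{IEEEproof}
Let $I=\lfloor\log_2T\rfloor$. Draw $i\in\{0,\dots,I\}$ with probability proportional to $(1+I-i)^{-2}+(1+I)^{-1}$; these weights sum to at most $3$. Put $m=2^i$ and draw the mass of $B^c$ from $\mathsf{Beta}(1,m)$. Independently, draw the conditional laws on $B$ and on $B^c$ from Dirichlet distributions with parameters $1/2$. By \eqref{eq:stirling}, the substrings of $w$ in $B$ and in $B^c$ together cost at most $\frac{|B|-1}2\log v+C\log(2+j)$.

It remains to code which positions lie in $B^c$. Any i.i.d.\ law gives this pattern probability at most $\binom vj^{-1}$, and the $i$th beta mixture gives it $\frac{m}{v+m}\binom{v+m-1}{j}^{-1}$. Take for $m$ the largest power of two not exceeding $\max\{1,v/(j+1)\}$. The ratio of the two probabilities is at most
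\[
\frac{v+m}{m}\prod_{a=0}^{j-1}\Big(1+\frac{m-1}{v-a}\Big)\leq(2j+3)e^2,
\]
because either $m=1$, or $jm\leq v$ and $j\leq v/2$. Finally, $I-i\leq\log_2(T/v)+\log_2(2j+2)$, so selecting this $i$ costs at most $\psi(v)+C\log(2+j)$.
\end{IEEEproof}

Define a sequential predictor $\hat p_B$ as follows. It predicts the first symbol by a law $\hat\nu$, equal to $\nu_0$ if the initial law is known, and otherwise to \eqref{eq:BS} applied to the $n$ initial training symbols. At a state $h$ with $N_h\geq1$, it applies \eqref{eq:BS} to all successors of $h$ observed so far, in training and in test. At a state $h$ with $N_h=0$, it uses the conditional law of $Q_B$ given the successors of $h$ observed so far. Our predictor $\hat p$ is the uniform average of the laws $\hat p_B(\cdot\mid\bm x^n)$ over all nonempty proper $B\subset\cX$. Put
\[
\Xi=\sum_{h\in S}\Big[\frac{|S|-1}{2}\log V_h+\psi(V_h)\Big].
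\]

\begin{proposition}[Reduction to the new states]\label{prop:master}
For every source $\theta$,
\begin{equation}\label{eq:master}
R_{n,\ell}(\hat p,\theta)\leq\E D(\nu\|\hat\nu)+\sum_hr_h+\E\Xi+C\sqrt{\PP(S\neq\emptyset)/n},
\end{equation}
where $\E D(\nu\|\hat\nu)\leq C/n$ and the numbers $r_h$ satisfy $r_h\leq C/n$. Moreover, $nr_h\leq\frac{k-1}2+o(1)$ as $nu_h\to\infty$, uniformly in $\theta$ and $\ell$.
\end{proposition}

Appendix~\ref{app:master} contains the proof. Since $\psi(v)\leq\frac12\log(T/v)+C$ and $\psi\leq\Lambda_1$, we have
\begin{equation}\label{eq:Xi}
\Xi\leq\Lambda_{|S|}+C\one\{S\neq\emptyset\}.
\end{equation}
Thus the leading term is governed by the number of pairs of new states. Applying \eqref{eq:kappa} to each pair would give $\binom k2\kappa_n$. The next lemma gives the correct coefficient.

\begin{lemma}\label{lem:sets}
Let $A_1,\dots,A_{n+1}$ be i.i.d.\ random subsets of a set of size $r\geq2$. Let $z=\PP(A_1=\emptyset)$ and $U=A_{n+1}\setminus\bigcup_{i\leq n}A_i$. Then
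\[
\E\binom{|U|}2\leq\binom{r-1}2\kappa_n+\binom r2\frac zn.
\]
\end{lemma}
\begin{IEEEproof}
Let $w$ be the probability that $A_1$ is the whole set. If $w=1$ then $U$ is empty, so assume $w<1$. For a given pair, let $x\geq w$ be the probability that $A_1$ contains both elements, and let $d$ be the probability that $A_1$ is empty or contains exactly one of them. The probability that $A_1$ contains neither is $y=1-x-d+z\leq1-x$. Also $0\leq1-x-d\leq(1-x)(1-\frac d{1-w})$. Hence the pair lies in $U$ with probability
\[
xy^n\leq x(1-x)^{n-1}(1-x-d+z)\leq\kappa_n\Big(1-\frac d{1-w}\Big)+\frac zn.
\]
A nonempty proper subset separates at least $r-1$ pairs, and the empty set is counted in $d$ for all $\binom r2\geq r-1$ pairs. The values of $d$ therefore sum to at least $(r-1)(1-w)$. Summing the display over all pairs proves the claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
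By \eqref{eq:kappa} and \eqref{eq:master}, $R_{n,\ell}(\hat p,\theta)\leq\E\Xi+C/n$. Let $A_i$ be the set of states from which the $i$th sequence departs, where the test sequence has index $n+1$. These sets are nonempty and $S=A_{n+1}\setminus\bigcup_{i\leq n}A_i$.

Let $k=2$. Then $\Xi\leq\Lambda_1$. Since $\psi(T)=0$, we have $\Xi=0$ unless $A_{n+1}=\cX$ and $A_i\neq\cX$ for all $i\leq n$. This event has probability at most $\kappa_n$.

Let $k\geq3$. Choose a state $h_0$ minimizing $g_h$, and put $\Delta=\log(T/g_{h_0})\in[0,\log T]$. Lemma~\ref{lem:visits} in Appendix~\ref{app:master} gives $\E[\log^+(g_h/V_h)\mid V_h\geq1]\leq C$ and $\E[V_h\mid V_h\geq1]\leq g_h$. The test sequence is independent of the batch, so Jensen's inequality yields
\[
\E\sum_{h\in S}\psi(V_h)\leq2k\kappa_n\log(1+C+\Delta).
\]
The rest of $\Xi$ equals $\frac12\sum_{\{h,j\}\subseteq S}(\log V_h+\log V_j)$. We use $\log V_{h_0}\leq\log T-\Delta+V_{h_0}/g_{h_0}$, and $\log V_h\leq\log T$ for the other states. Its mean is then at most
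\[
\Big(\log T-\frac\Delta2\Big)\E\binom{|S|}2+\frac\Delta2\,\E\binom{|S\setminus\{h_0\}|}2+\frac Cn.
\]
Apply Lemma~\ref{lem:sets} to the sets $A_i$, with $r=k$ and $z=0$. Apply it also to the sets $A_i\setminus\{h_0\}$, with $r=k-1$ and $z=\PP(V_{h_0}=T)\leq g_{h_0}/T=e^{-\Delta}$. Since $\Delta e^{-\Delta}\leq1$, we obtain
\[
\E\Xi\leq\kappa_n\Lambda_{k-1}-\frac{k-2}2\kappa_n\Delta+2k\kappa_n\log(1+C+\Delta)+\frac Cn.
\]
The two middle terms sum to at most $C\kappa_n$, whatever the value of $\Delta$. This proves the upper bound in \eqref{eq:main}.

For \eqref{eq:known}, let $H$ be the zero set of $\nu_0$. Every $h\notin H$ has $u_h\geq\eta$, so by \eqref{eq:Xi} the event $S\not\subseteq H$ contributes at most $k(1-\eta)^n\Lambda_{k-1}+C/n$ to $\E\Xi$. On the event $S\subseteq H$, each summand of $\Xi$ is at most $\Lambda_1$ if $s=1$, and at most $\frac{s-1}2\log T+C$ if $s\geq2$. By \eqref{eq:kappa}, this event contributes at most $\kappa_n\Lambda_s+C/n$.
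\end{IEEEproof}

\section{Markov sources with small positive transitions}\label{sec:delta}
We next ask how much positivity is needed to make the dependence on $\ell$ disappear.

\emph{Regime.} Fix $\bar\delta<1/k$, and let $\delta\in[0,\bar\delta]$ depend on $n$ and $\ell$ in any way. Constants may depend on $\bar\delta$. Define
\[
\lambda=n\ell\delta,\qquad\sigma=\min\{2,k-1\},\qquad\Phi=\min\{n,1+\lambda\}\,e^{-\sigma\lambda}\Lambda_\sigma.
\]

\begin{theorem}[Order of the regret for every $\delta$]\label{thm:order}
Let $\cM$ be $\cM^{\rm free}_\delta$, $\cM^{\rm stat}_\delta$, or $\cM^{\rm known}_{\delta,\nu_0}$ with $\nu_0$ vanishing at $\sigma$ or more states. For all $n\geq1$ and $\ell\geq3$,
\[
c\,\frac{1+\Phi}n\leq R_{n,\ell}(\cM)\leq C\,\frac{1+\Phi}n.
\]
The upper bound holds for every $\nu_0$.
\end{theorem}

\begin{theorem}[Parametric constants]\label{thm:param}
If $n,\ell\to\infty$ and $\Phi\to0$, then, for every $\nu_0$,
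\[
R_{n,\ell}(\cM^{\rm known}_{\delta,\nu_0})=\frac{k(k-1)+o(1)}{2n},\qquad
R_{n,\ell}(\cM^{\rm free}_\delta)=\frac{k^2-1+o(1)}{2n}.
\]
If also $\ell\delta^2\to\infty$, then $R_{n,\ell}(\cM^{\rm stat}_\delta)=\frac{k(k-1)+o(1)}{2n}$.
\end{theorem}

Taking $k=2$ and a fixed $\delta>0$ recovers the values $1/n$, $3/(2n)$ and $1/n$ of \cite{BG26}. For the free class, and for a fixed initial state, the two theorems locate the point at which such formulas fail. Let $\lambda^\star=\log\log\log\ell$ if $k=2$, let $\lambda^\star=\frac12\log\log\ell$ if $k\geq3$, and fix $\epsilon>0$. The parametric formula holds if $n\ell\delta\geq(1+\epsilon)\lambda^\star$, whereas $nR_{n,\ell}\to\infty$ if $n\ell\delta\leq(1-\epsilon)\lambda^\star$.

The two converses are proved in Appendices~\ref{app:lower} and~\ref{app:param}.

\begin{IEEEproof}[Proof of the upper bounds in Theorems~\ref{thm:order} and~\ref{thm:param}]
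We first bound the last three terms of \eqref{eq:master}. We may assume $\lambda\leq\ell$. Otherwise, replace $\delta$ by $1/n$: this enlarges the class and gives $\Phi\leq(1+\ell)e^{-\ell}\log\ell$, which is bounded and tends to zero with $1/\ell$.

Put $\lambda'=n(\ell-2)\delta\in[\lambda-2,\lambda]$ and $\mu=\min\{n,1+\lambda\}$. Let $H$ be a set of $i\leq\sigma$ states, and let $x$ be the probability that a sequence departs from some state of $H$. Then $1-x\leq(1-i\delta)^{\ell-2}$, so $(1-x)^n=e^{-y}$ with $y\geq i\lambda'$, and $nx\leq\min\{n,y\}$. As $\min\{n,1+y\}e^{-y}$ is decreasing,
\[
n\PP(H\subseteq S)\leq nx(1-x)^n\leq C\mu e^{-i\lambda}.
\]
In particular, $n\PP(S\neq\emptyset)\leq C(1+\lambda)e^{-\lambda}$. Now use \eqref{eq:Xi}, and for $k\geq3$ also the inequality $\Lambda_1=\log\Lambda_2\leq2\lambda+e^{-2\lambda}\Lambda_2$. This gives
\[
n\E\Xi\leq C\big(\Phi+(1+\lambda)^2e^{-\lambda}\big),
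\]
and the upper bound of Theorem~\ref{thm:order} follows.

Under the assumptions of Theorem~\ref{thm:param}, $\lambda\to\infty$, so the last two terms of \eqref{eq:master} are $o(1/n)$. Moreover, $nu_h\geq n(1-e^{-\lambda'/n})\to\infty$ for every $h$. Hence $\sum_hr_h\leq(k(k-1)+o(1))/(2n)$. The initial term is zero in the known class, and at most $(k-1+o(1))/(2n)$ in the free class by \eqref{eq:BSrisk}.

In the stationary class we change $\hat\nu$, which affects only the first term of \eqref{eq:master}. Take the empirical law of all $n\ell$ training symbols and project it, in Euclidean norm, onto the convex set of laws with all masses at least $\delta$. This set contains $\nu$. Doeblin's bound $|P^t(h\mid h)-\nu(h)|\leq(1-k\delta)^t$ on the autocovariances gives $\E\|\hat\nu-\nu\|^2\leq2/(kn\ell\delta)$. Therefore $\E D(\nu\|\hat\nu)\leq\E\|\hat\nu-\nu\|^2/\delta=o(1/n)$.
\end{IEEEproof}

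\section{Conditional add-$\beta$ estimators for Markov sources}\label{sec:beta}
The conditional add-$\beta$ estimator $\hat p_\beta$ \cite{BG24} applies the add-$\beta$ rule, at each step, to all previously observed successors of the current state. We let it predict the first symbol by the same rule, applied to the initial training symbols. Put $\gamma_\beta=\beta+(k-2)\max\{\beta,\frac12\}$.

\begin{theorem}[Additive smoothing on the full class]\label{thm:beta}
Let $\cM$ be $\cM_0^{\rm free}$ or $\cM_0^{\rm stat}$. For fixed $\beta>0$,
\begin{equation}\label{eq:beta}
\sup_{\theta\in\cM}R_{n,\ell}(\hat p_\beta,\theta)=(k-1)\gamma_\beta\kappa_n\log\ell+O_{k,\beta}\Big(\frac1n+\Big(1-\frac1k\Big)^n\log\ell\Big),
\end{equation}
and the lower bound holds with error $O_{k,\beta}(1/n)$ alone. For $\ell\geq8$ and $\beta=1/\log\ell$,
\begin{equation}\label{eq:smallbeta}
\sup_{\theta\in\cM}R_{n,\ell}(\hat p_\beta,\theta)\leq\binom{k-1}2\kappa_n\log\ell+\frac{C\log\log\ell}n.
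\end{equation}
\end{theorem}

See Appendix~\ref{app:beta} for the proof. Since $(k-1)\gamma_\beta>\binom{k-1}2$, no fixed bias is first-order minimax. As $n,\ell\to\infty$, the Krichevsky--Trofimov rule loses a factor $(k-1)/(k-2)$ for $k\geq3$, and an unbounded factor for $k=2$. The bias $1/\log\ell$ attains the minimax constant for $k\geq3$ and the minimax order for $k=2$, for every batch size.

\section{Conclusion}
On the full Markov class, the states seen in training cost $O(1/n)$ regardless of how slowly the chain mixes. All dependence on the sequence length comes from the states that the batch missed. This observation led to the minimax batch regret up to $O(1/n)$, to the amount of positivity that the parametric formulas require, and to the leading regret of additive smoothing. We have not determined the constant in the $O(1/n)$ term, the leading term for bounded $n$ and a general known initial law, or the weakest condition for the stationary constant in Theorem~\ref{thm:param}.

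\appendices

\section{Proof of Proposition~\ref{prop:master}}\label{app:master}
Fix a state $h$ with $u_h>0$; other states contribute nothing. Write $V,N,u,g$ for $V_h,N_h,u_h,g_h$, and let $\PP^*$ and $\E^*$ denote conditioning on $V\geq1$. Let $\tau$ be the first time $t\geq1$ at which the chain is at $h$.

\subsection{Occupation counts}
\begin{lemma}\label{lem:hit}
For every source and every $t\geq1$, we have $t\,\PP(\tau=t)\leq k\,\PP(\tau\leq t)$.
\end{lemma}
\begin{IEEEproof}
Fix $z\neq h$, and let $G_z$ be the number of visits to $z$ before $\tau$. A path that visits $z$ and stops on first reaching $h$ splits uniquely into three parts: a segment ending at the first visit to $z$, then $G_z-1$ first-return loops at $z$ that avoid $h$, and then a segment from $z$ to $h$ that does not return to $z$. Its probability is the product of the weights of these pieces.

Let $\rho\leq1$ be the total weight of the loops, and let $\mu(a)$ be the total weight of the paths with no loop and $a$ symbols. Let $\Sigma_m$ be the sum of the first $m$ terms of an i.i.d.\ sequence drawn from the normalized law of the loop length. (If $\rho=0$, take $\Sigma_m=m$ and $\rho^0=1$.) Then
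\[
\PP(\tau=t,\ G_z=m+1)=\sum_a\mu(a)\rho^m\,\PP(a+\Sigma_m=t).
\]
The sequence $\Sigma_m$ is strictly increasing, so at most one $m$ satisfies $a+\Sigma_m=t$. For this $m$,
\[
(m+1)\rho^m\leq\sum_{i=0}^m\rho^i=\sum_{i\geq0}\rho^i\one\{a+\Sigma_i\leq t\}.
\]
Taking expectations and summing against $\mu$ gives $\E[G_z\one\{\tau=t\}]\leq\PP(\tau\leq t)$. Summing over $z\neq h$ gives $(t-1)\PP(\tau=t)\leq(k-1)\PP(\tau\leq t)$. Add $\PP(\tau=t)\leq\PP(\tau\leq t)$ to conclude.
\end{IEEEproof}

\begin{lemma}\label{lem:visits}
We have $\E^*V\leq g$, $\E^*V^2\leq2g^2$, and $\PP^*(V\leq x)\leq(2k+2)\sqrt{x/g}$ for $x>0$. Consequently, $\E^*\log^+(g/V)\leq C$ and $\PP^*(V\geq cg)\geq1/2$.
\end{lemma}
\begin{IEEEproof}
By the Markov property, the expected number of departures from $h$ from any given visit onward is at most $g$. This gives the two moment bounds.

For the tail we may assume that $x$ is an integer in $[1,g]$. Start the chain at $h$, and let $\xi_1,\xi_2,\dots$ be its i.i.d.\ return times, truncated at $T$. For $a\leq T$, the number of visits to $h$ among the first $a$ symbols is $\min\{m:\xi_1+\dots+\xi_m\geq a\}$. Wald's identity with $a=T$ gives $g\,\E\xi_1\leq2T$. By Markov's inequality, the first $a$ symbols contain at most $x$ visits with probability at most $2Tx/(ga)$.

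Return to the original initial law, and let $L=T-\tau+1$. For $\epsilon\leq1/2$, the event $1\leq L\leq\epsilon T$ involves at most $\epsilon T$ values of $\tau$, all in $(T/2,T]$. Each has probability at most $2ku/T$ by Lemma~\ref{lem:hit}. Thus $\PP^*(L\leq\epsilon T)\leq2k\epsilon$, and this bound is trivial for $\epsilon>1/2$. The strong Markov property at $\tau$ now gives $\PP^*(V\leq x)\leq2k\epsilon+2x/(g\epsilon)$. Take $\epsilon=\sqrt{x/g}$. The last two claims follow by integrating this tail and by taking $x=g/(4k+4)^2$.
\end{IEEEproof}

Let $f(x)=\min\{x,x^{1/8}\}$. This function is increasing, concave and subadditive, and $f(xy)\leq\max\{1,y\}f(x)$.

\begin{lemma}\label{lem:sum}
We have
\[
u\sum_{r\geq0}f(g2^{-r})\,\PP(1\leq N<2^{r+1})^{1/2}\leq\frac Cn.
\]
\end{lemma}
\begin{IEEEproof}
For $x\geq g$, Lemma~\ref{lem:visits} gives $\E e^{-V/x}\leq\exp(-cug/x)$. A sum of $m$ independent copies of $V$ is therefore at most $x$ with probability at most $\exp(1-cmug/x)$. For $x<g$, the event $1\leq N\leq x$ requires one training sequence to have between $1$ and $x$ departures from $h$, and the others to have at most $g$ in total. Hence
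\[
\PP(1\leq N\leq x)\leq Cnu\sqrt{x/g}\;e^{-c(n-1)u}\leq C\sqrt{x/g}\;e^{-cnu/2}.
\]
After adjusting $c$, the terms with $2^{r+1}<g$ sum to at most
\[
Ce^{-cnu}\sum_{2^{r+1}<g}(2^r/g)^{1/8}\leq\frac C{nu}.
\]
The remaining terms sum to at most $C\sum_rg2^{-r}\exp(-cnug2^{-r})\leq C/(nu)$, because $\sum_{r\in\mathbb Z}a2^{-r}\exp(-a2^{-r})$ is bounded uniformly in $a>0$.
\end{IEEEproof}

\subsection{States seen in training}
Let $W_1,W_2,\dots$ be i.i.d.\ with law $p=P(\cdot\mid h)$. Generate the training sequences and then the test sequence so that the $m$th departure from $h$ goes to $W_m$. Use independent randomness, separate for each sequence, for all other symbols. The test sequence does not use $W$ before it reaches $h$. Therefore, under $\PP^*$, the pair $(\bm X^n,W)$ keeps its law, and $V$ is still independent of $\bm X^n$.

Let $q_m$ be the rule \eqref{eq:BS} applied to $W_1,\dots,W_m$, and let $D_m=D(p\|q_m)$.

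\begin{lemma}\label{lem:moments}
For every integer $M\geq1$ and every $\epsilon\in[1/M,1]$,
\[
\Big\|\max_{M\leq m\leq2M}D_m\Big\|_4\leq\frac CM,\qquad
\Big\|\max_{M\leq m\leq(1+\epsilon)M}(D_m-D_M)\Big\|_2\leq\frac{C\epsilon^{1/6}}M.
\]
For the add-$\beta$ rule with $\beta\leq\bar\beta$, the first bound holds with $C_{k,\bar\beta}L_\beta$ in place of $C$.
\end{lemma}
\begin{IEEEproof}
Let $\rho_j=1+Mp_j$ and $b_m=\sum_ib(B_{m,i})\leq k$. Write
\[
q_m(j)-p_j=\frac{F_{m,j}}{m+b_m},\qquad F_{m,j}=B_{m,j}-mp_j+b(B_{m,j})-b_mp_j.
\]
The Chernoff bound $\PP(B_{M,j}<Mp_j/2)\leq e^{-Mp_j/8}$ gives $\|(1+B_{M,j})^{-1}\|_8\leq C/\rho_j$. Together with Doob's inequality and the binomial central moments, this yields, with maxima over $M\leq m\leq2M$,
\begin{equation}\label{eq:two}
\big\|\max_m|q_m(j)-p_j|\big\|_{16}\leq\frac{C\sqrt{\rho_j}}M,\qquad
\Big\|\max_m\frac1{q_m(j)}\Big\|_8\leq\frac{CM}{\rho_j}.
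\end{equation}
The first claim follows from $D_m\leq\sum_j(q_m(j)-p_j)^2/q_m(j)$ and H\"older's inequality.

The same argument covers the add-one rule. Passing from add-one to add-$\beta$ changes the divergence by
\[
\sum_jp_j\log\frac{B_{m,j}+1}{B_{m,j}+\beta}+\log\frac{m+k\beta}{m+k}\leq2L_\beta\sum_j\frac{p_j}{B_{M,j}+1}+\frac{k\beta}M,
\]
which proves the last claim.

For the second claim, restrict $m$ to $[M,(1+\epsilon)M]$ and call the maximum $\omega$; note that $\omega\geq0$. We have
\[
|F_{m,j}-F_{M,j}|\leq|B_{m,j}-B_{M,j}-(m-M)p_j|+\one\{B_{m,j}\neq B_{M,j}\}+kp_j.
\]
The maximum over $m$ of each term has $L^2$ norm at most $C\sqrt{\epsilon\rho_j}$. The denominator $m+b_m$ changes by a relative amount $O(\epsilon)$. Hence $\|\max_m|q_m(j)-q_M(j)|\|_2\leq C\sqrt{\epsilon\rho_j}/M$. Since $\log x\leq x-1$ and $\sum_j(q_M(j)-q_m(j))=0$,
\[
D_m-D_M\leq\sum_j\frac{(p_j-q_m(j))(q_M(j)-q_m(j))}{q_m(j)}.
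\]
By \eqref{eq:two} and H\"older's inequality, $\|\omega\|_1\leq C\sqrt\epsilon/M$. The first claim gives $\|\omega\|_4\leq C/M$. Conclude with $\|\omega\|_2\leq\|\omega\|_1^{1/3}\|\omega\|_4^{2/3}$.
\end{IEEEproof}

By conditioning on the past at each test step, the expected regret incurred at $h$ on the event $N\geq1$ is
\[
r_h=u\,\E^*\Omega,\qquad\Omega=\one\{N\geq1\}\sum_{m=N}^{N+V-1}D_m.
\]
With $Z_r=2^r\max_{2^r\leq m<2^{r+1}}D_m$, we have $\|Z_r\|_4\leq C$ and
\[
\Omega\leq\sum_{r\geq0}Z_r\,\one\{1\leq N<2^{r+1}\}\min\{1,V2^{-r}\}.
\]
Let $F$ be any event. Use the Cauchy--Schwarz inequality twice, the independence of $N$ and $V$, and Lemmas~\ref{lem:visits} and~\ref{lem:sum}. This gives
\begin{equation}\label{eq:seen}
u\,\E^*[\Omega\one_F]\leq Cu\,\PP^*(F)^{1/4}\sum_{r\geq0}\PP(1\leq N<2^{r+1})^{1/2}f(g2^{-r})\leq\frac Cn\,\PP^*(F)^{1/4}.
\end{equation}
In particular, $r_h\leq C/n$.

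Now let $nu\to\infty$. Put $a=\E V$, so that $a\geq u$ and $a\geq cug$. Fix $0<\epsilon<1/4$, and set
\[
M=\lfloor(1-\epsilon)na\rfloor,\qquad G=\{N\geq M,\ N+V\leq(1+3\epsilon)M\}.
\]
Then $M\to\infty$. Also $\operatorname{Var}N\leq2nug^2\leq C(na)^2/(nu)$ and $\E^*V=na/(nu)$. Hence $\PP^*(G^c)\to0$, and by \eqref{eq:seen} the event $G^c$ contributes $o(1/n)$ to $r_h$.

On $G$ we have $\Omega\leq VD_M\one\{N\geq M\}+V\omega$, where $\omega$ is the second maximum in Lemma~\ref{lem:moments} with $3\epsilon$ in place of $\epsilon$. The variable $D_M\one\{N\geq M\}$ is a function of the training batch, so it is independent of $V$. By \eqref{eq:BSrisk},
\[
r_h\leq a\,\E D_M+\sqrt2\,ug\,\|\omega\|_2+o(1/n)\leq\frac1n\Big(\frac{k-1}{2(1-\epsilon)}+C\epsilon^{1/6}+o(1)\Big).
\]
Letting $\epsilon\downarrow0$ proves the last assertion of the proposition.

\subsection{Transitions that leave the new states}
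Let $J=\sum_{h\in S}\sum_{j\notin S}V_{hj}$.

\begin{lemma}\label{lem:exits}
We have $\E[\one\{S\neq\emptyset\}\log(2+J)]\leq C\sqrt{\PP(S\neq\emptyset)/n}\leq C/n$.
\end{lemma}
\begin{IEEEproof}
Since $\log^2(2+J)\leq C(1+f(J))$ and $\PP(S\neq\emptyset)\leq k\kappa_n$, by Cauchy--Schwarz it suffices to prove $\E f(J)\leq C/n$. This is immediate if $\ell<2k$, so let $\ell\geq2k$.

First consider the event that some $h\in S$ occurs as the last symbol of a training sequence. Lemma~\ref{lem:hit} gives $\ell\,\PP(\tau=\ell)\leq k(u+\PP(\tau=\ell))$, so $\PP(\tau=\ell)\leq2ku/\ell$. For a given $h$, the event therefore has probability at most $2knu^2(1-u)^{n-1}/\ell\leq C/(n\ell)$. As $f(J)\leq\ell$, it contributes at most $C/n$.

Outside this event, no state of $S$ occurs in the batch. Between two exits from $S$, the test sequence makes a transition $h\to j$ with $h\notin S$ and $j\in S$. For such a transition, $N_h\geq1$ and $N_{hj}=0$. Thus
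\[
f(J)\leq\one\{S\neq\emptyset\}+\sum_{h,j}f(V_{hj})\one\{N_h\geq1,\ N_{hj}=0\}.
\]
Fix $h$ and $j$. Jensen's inequality gives $\E f(V_{hj})\leq uf(gp_j)$. If $N\geq2^r$ and $N_{hj}=0$, then none of $W_1,\dots,W_{2^r}$ equals $j$. Hence, by Cauchy--Schwarz,
\[
\PP(N\geq1,\ N_{hj}=0)\leq\sum_{r\geq0}e^{-p_j2^{r-1}}\PP(1\leq N<2^{r+1})^{1/2}.
\]
Finally, $f(gp_j)e^{-p_j2^{r-1}}\leq Cf(g2^{-r})$. The test sequence is independent of the batch, so Lemma~\ref{lem:sum} bounds the mean of each summand by $C/n$.
\end{IEEEproof}

We can now finish the proof of Proposition~\ref{prop:master}. If $S=\emptyset$, all the predictors $\hat p_B$ give $\bm Y$ the same probability. Otherwise, $\hat p\geq2^{-k}\hat p_S$ at $(\bm X^n,\bm Y)$. The factors for the initial symbol and for the states with $N_h\geq1$ do not depend on $B$, and they contribute $\E D(\nu\|\hat\nu)+\sum_hr_h$. By Lemma~\ref{lem:code}, the remaining factors of $\hat p_S$ and the factor $2^{-k}$ cost at most $\Xi+C\one\{S\neq\emptyset\}\log(2+J)$. Lemma~\ref{lem:exits} then gives \eqref{eq:master}. Lemma~\ref{lem:moments} with $M=n$ gives $\E D(\nu\|\hat\nu)\leq C/n$.

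\section{Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:order}}\label{app:lower}
\subsection{A hidden set of states}
Split $\cX$ into a set $H$ of size $s\in[1,k-1]$ and its complement $O$. Given $p,q\in[0,1]$ and a stochastic matrix $A$ on $H$, define a chain as follows. From a state of $O$, it moves to a uniform state of $H$ with probability $p$, and otherwise to a uniform state of $O$. From a state of $H$, it moves to a uniform state of $O$ with probability $q$, and otherwise follows $A$.

The initial law $\nu$ is either a fixed law supported on $O$, or a stationary law. A stationary law is constant on $O$, and has $\nu(O)=q/(p+q)$ if $p+q>0$. A sequence meets $H$ with probability
\begin{equation}\label{eq:u}
u=1-\nu(O)(1-p)^T.
\end{equation}

\begin{lemma}\label{lem:hidden}
Consider a prior on such sources under which $u\in(0,1)$ is constant. Then $I(\theta;\bm Y\mid\bm X^n)\geq u(1-u)^n\mathcal I$, where $\mathcal I$ satisfies the following bounds.
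\begin{enumerate}
\item Let $s\geq2$, let $p$, $q$ and $\nu(O)$ be fixed, and let $A$ be uniform on the stochastic matrices with entries at least $1/(2s)$. Then $\mathcal I\geq\Lambda_s-C$ if $q=0$, and $\mathcal I\geq\frac12\Lambda_s-C$ if $q=T^{-1/2}$.
\item Let $s=1$, and let $\log q$ be uniform on $[-\frac12\log T,-\frac14\log T]$. Then $\mathcal I\geq\Lambda_1-C$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The probability of any given sequence that avoids $H$ does not depend on $\theta$. Hence the posterior equals the prior whenever the batch avoids $H$, which has probability $(1-u)^n$. The event that $\bm Y$ meets $H$ is also independent of $\theta$. The first claim thus holds with $\mathcal I$ equal to the mutual information between $\theta$ and $\bm Y$ given that $\bm Y$ meets $H$. We condition on this event from now on.

Let $\tau$ be the first time in $H$, and let $L=\ell-\tau+1$. Given $\theta$ and $\tau\geq2$, the law of $\tau$ is nonincreasing on $\{2,\dots,\ell\}$. Hence $\E\log^+(T/L)\leq\frac1T\sum_{i=1}^T\log(T/i)\leq1$. The first stay in $H$ has observed length $K=\min\{L,G\}$, where $G$ is geometric with mean $1/q$. If $q=0$, then $K=L$ and $\E\log K\geq\log T-1$. If $q\geq1/T$, then
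\begin{equation}\label{eq:qK}
\E|\log(qK)|\leq\E|\log(qG)|+\E\log^+(T/L)\leq3,
\end{equation}
because $\E[qG]=1$ and $\PP(qG\leq x)\leq x$.

In case 2, \eqref{eq:qK} bounds the differential entropy of $\log(qK)$, and hence that of $\log q$ given $K$, by $\log(6e)$. Therefore $\mathcal I\geq I(q;K)\geq\log(\frac14\log T)-\log(6e)$.

In case 1, $K$ is independent of $A$. Given $K=m$, the stay is a chain of length $m$ with matrix $A$ and some initial law. For $m\geq3$, its number of departures from each state stochastically dominates $\mathsf{Binomial}(m-2,1/(2s))$, so it exceeds $(m-2)/(4s)$ except with probability $C/m$. The count of $h\to j$, minus $A(j\mid h)$ times the number of departures from $h$, is a martingale with variance at most $m$. The empirical transition matrix therefore has mean squared error at most $C/m$, which is trivially true for $m\leq2$ as well. The prior has a fixed bounded density in dimension $s(s-1)$, so the Gaussian maximum-entropy bound gives $\mathcal I\geq\binom s2\E\log K-C$. Insert $\E\log K\geq\log T-1$ for $q=0$, and $\E\log K\geq\frac12\log T-3$ for $q=T^{-1/2}$.
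\end{IEEEproof}

\subsection{The unrestricted classes}
We apply \eqref{eq:cap} and Lemma~\ref{lem:hidden} with $u=1/(n+1)$, so that $u(1-u)^n=\kappa_n$. For the known class, the case $s=0$ is trivial. Otherwise let $H$ be the zero set of $\nu_0$ and solve \eqref{eq:u} for $p$. Use case 1 with $q=0$ if $s\geq2$, and case 2 if $s=1$.

For the stationary class take $s=k-1$. If $k\geq3$, use case 1 with $p=q=0$, and let $\nu$ put mass $1-u$ on the single state of $O$ and mass $u$ on the stationary law of $A$. If $k=2$, use case 2, with $p=p(q)$ solving \eqref{eq:u}. This solution exists because $\frac q{p+q}(1-p)^T$ decreases continuously from $1$ to $0$. The free class contains the stationary one, so Theorem~\ref{thm:main} is proved.

\subsection{The classes with a lower bound on the transitions}
We first show that $R_{n,\ell}(\cM)\geq c/n$. Let $\mu_0$ be uniform on $\cX$. Obtain $\mu_1$ from it by moving mass $(1/k-\bar\delta)/\sqrt{n\ell}$ from one letter to another. Let $p_i$ be the law of the source whose rows all equal $\mu_i$, started from $\nu_0$ in the known class and from $\mu_i$ otherwise. The affinity $\alpha=\sum\sqrt{p_0p_1}$ satisfies $1-\alpha\geq c/n$ and $\alpha^n\geq c$. Divergence dominates squared Hellinger distance, so $D(p_0\|Q)+D(p_1\|Q)\geq1-\alpha$ for every $Q$. Also $\sum\min\{p_0^{\otimes n},p_1^{\otimes n}\}\geq\alpha^{2n}/2$. The regrets of any predictor at the two sources thus sum to at least $c/n$.

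This proves Theorem~\ref{thm:order} when $\Phi$ is bounded. We may therefore assume that $\ell$ is large and $\lambda\leq\log\ell$. Take $s=\sigma$, with $H$ inside the zero set of $\nu_0$ in the known class. Put $y=1+\sigma\lambda$ and $u=1-e^{-y/n}$. Use case 2 of Lemma~\ref{lem:hidden} if $\sigma=1$, and case 1 with $q=T^{-1/2}$ if $\sigma=2$. In both cases let $p$ solve \eqref{eq:u}.

We check that all transitions are at least $\delta$. We have $q\geq T^{-1/2}$ and $\delta\leq(\log\ell)/\ell$, so at the trial value $p=\sigma\delta$,
\[
-n\log\big(\nu(O)(1-p)^T\big)\leq\sigma\lambda\Big(T^{-1/2}+\frac1{1-\sigma\delta}\Big)\leq y.
\]
By monotonicity, the solution satisfies $p\geq\sigma\delta$. It also satisfies $p\leq y/(nT)\leq1/2$. Thus the transitions from $O$ to $H$ are at least $\delta$, and all others are at least $T^{-1/2}/k\geq\delta$. Lemma~\ref{lem:hidden} now gives
\[
R_{n,\ell}(\cM)\geq c(1-e^{-y/n})e^{-y}\Lambda_\sigma\geq c\,\Phi/n.
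\]

\section{Proof of the lower bound in Theorem~\ref{thm:param}}\label{app:param}
We reduce to a Gaussian channel by local asymptotic normality. Let $\zeta=(a,b)$, where $a$ is a $k\times k$ matrix with zero row sums. In the free class, $b\in\mathbb R^k$ has zero sum; otherwise $b=0$. The dimension $d$ of $\zeta$ is $k^2-1$ or $k(k-1)$, respectively. Use the norm $\|\zeta\|^2=k^{-2}\sum a_{hj}^2+k^{-1}\sum b_h^2$, and set
\[
P(j\mid h)=\frac1k\Big(1+\frac{a_{hj}}{\sqrt{nT}}\Big).
\]
The initial law is $\nu_0$, the stationary law, or $\nu(h)=(1+b_h/\sqrt n)/k$, according to the class. Give $\zeta$ a fixed prior with finite support. For large $n$, all these sources belong to the class.

Fix $t>0$ and observe $\lceil tn\rceil$ sequences. Under $\zeta=0$, all noninitial symbols are i.i.d.\ uniform. Expand the logarithm to second order, and apply the martingale central limit theorem and the law of large numbers. The log-likelihood ratios against $\zeta=0$ then converge jointly in law to $\sqrt t\langle\zeta,Z\rangle-\frac t2\|\zeta\|^2$, where $Z$ is standard Gaussian in dimension $d$. Here a known initial law affects only a fraction $1/T$ of the transitions. The stationary law is $1/k+O((nT)^{-1/2})$, so its contribution has mean and variance $O(1/T)$.

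The limiting likelihood ratios have mean one, so the ratios are uniformly integrable. The posterior entropy is a bounded continuous function of them. It follows that
\[
I(\zeta;\bm X^{\lceil tn\rceil})\longrightarrow I(\zeta;\sqrt t\,\zeta+Z).
\]
By exchangeability, $I(\zeta;\bm X_{m+1}\mid\bm X^m)=H(\bm X_{m+1}\mid\bm X^m)-H(\bm X_1\mid\zeta)$ is nonincreasing in $m$. The chain rule and \eqref{eq:cap} therefore give, for each $\epsilon>0$,
\[
\liminf nR_{n,\ell}\geq\frac1\epsilon\Big[I(\zeta;\sqrt{1+\epsilon}\,\zeta+Z)-I(\zeta;\zeta+Z)\Big].
\]
Let $\zeta$ run through finite quantizations, rounded toward zero, that converge to a Gaussian vector with covariance $vI_d$. The second information is at most $\frac d2\log(1+v)$. By lower semicontinuity, the first has limit inferior at least $\frac d2\log(1+(1+\epsilon)v)$. Letting $v\to\infty$ and then $\epsilon\downarrow0$ yields $\liminf nR_{n,\ell}\geq d/2$.

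\section{Proof of Theorem~\ref{thm:beta}}\label{app:beta}
Constants may now depend on an upper bound for $\beta$. By Lemma~\ref{lem:moments} and the proof of \eqref{eq:seen}, the initial symbol and the states with $N_h\geq1$ cost at most $CL_\beta/n$. By \eqref{eq:stirling}, a state $h\in S$ costs at most
\begin{equation}\label{eq:row}
\Big(k\beta-\frac12\Big)\log V_h+\Big(\frac12-\beta\Big)\sum_j\log^+V_{hj}+CL_\beta.
\end{equation}
If $\beta\geq1/2$, use $\max_jV_{hj}\geq V_h/k$ to bound this by $(k-1)\beta\log T+C$. If $\beta\leq1/2$, use $V_{hj}\leq V_h$ for $j\in S$ and $V_{hj}\leq J$ for $j\notin S$ to bound it by
\begin{equation}\label{eq:row2}
\Big(\frac{|S|-1}2+(k-|S|)\beta\Big)\log T+k\log(2+J)+CL_\beta.
\end{equation}
Since $|S|\leq k-1$, the coefficient of $\log T$ is at most $\gamma_\beta$ in both cases. Some state has $u_h\geq1/k$, so $\E|S|\leq(k-1)\kappa_n+(1-1/k)^n$. With Lemma~\ref{lem:exits}, this proves the upper bound in \eqref{eq:beta}. For $\beta=1/\log\ell$, sum \eqref{eq:row2} over $h\in S$ and apply Lemmas~\ref{lem:sets} and~\ref{lem:exits} to obtain \eqref{eq:smallbeta}.

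For the lower bound, fix $\beta$; we may assume that $\ell$ is large. Make one state absorbing, with initial mass $n/(n+1)$. Let the other $k-1$ states form a closed class $H$, and spread the remaining initial mass uniformly on it. Inside $H$, let the chain be a deterministic cycle if $\beta\geq1/2$, and i.i.d.\ uniform otherwise. This source is stationary. With probability $\kappa_n$, the batch avoids $H$ and the test sequence lies in $H$. By the chain rule and the nonnegativity of divergence, the regret is at least $\kappa_n$ times the expected transition regret given this event.

For the cycle, the successors of each state of $H$ form a constant string of length $T/(k-1)+O(1)$. By \eqref{eq:stirling}, each state costs $(k-1)\beta\log T+O(1)=\gamma_\beta\log T+O(1)$.

For the i.i.d.\ chain, each $V_{hj}$ with $h,j\in H$ has mean $T/(k-1)^2$ and variance $O(T)$. All these counts are within a factor two of their mean, except on an event of probability $O(1/T)$. On that event the log-likelihood ratio is $O(T)$, so it contributes $O(1)$. Outside it, the first two terms of \eqref{eq:row} sum to $\gamma_\beta\log T+O(1)$. Moreover, the maximized log-likelihood of the successors of $h$ exceeds the true one by at most $\frac CT\sum_{j\in H}(V_{hj}-V_h/(k-1))^2$, which has bounded mean. By \eqref{eq:stirling}, each of the $k-1$ states again costs $\gamma_\beta\log T+O(1)$ on average. This proves the lower bound in \eqref{eq:beta}, with error $O_{k,\beta}(1/n)$.

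\begin{thebibliography}{99}
\bibitem{BG24} M.~Bondaschi and M.~Gastpar, ``Batch universal prediction,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2024, pp.~3552--3557.
\bibitem{BG26} M.~Bondaschi and M.~Gastpar, ``Batch universal prediction via conditional additive smoothing,'' arXiv:2610.41859, 2026.
\bibitem{Kri98} R.~E. Krichevsky, ``Laplace's law of succession and universal encoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~1, pp.~296--303, 1998.
\bibitem{BS04} D.~Braess and T.~Sauer, ``Bernstein polynomials and learning theory,'' \emph{J. Approx. Theory}, vol.~128, no.~2, pp.~187--206, 2004.
\bibitem{FF24} Y.~Fogel and M.~Feder, ``Combining batch and online prediction,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory Workshops}, 2024.
\bibitem{YB99} Y.~Yang and A.~Barron, ``Information-theoretic determination of minimax rates of convergence,'' \emph{Ann. Statist.}, vol.~27, no.~5, pp.~1564--1599, 1999.
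\bibitem{SZZMT25} E.~Shekhtman, Y.~Zhou, I.~Ziemann, N.~Matni, and S.~Tu, ``Nearly instance-optimal parameter recovery from many trajectories via Hellinger localization,'' arXiv:2510.06434, 2025.
\bibitem{XYZ26} Y.~Xu, Y.~Yuan, and R.~Zhan, ``Autoregressive learning in joint KL: Sharp oracle bounds and lower bounds,'' arXiv:2605.12316, 2026.
\bibitem{FOPS16} M.~Falahatgar, A.~Orlitsky, V.~Pichapati, and A.~T. Suresh, ``Learning Markov distributions: Does estimation trump compression?'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2016.
\bibitem{HOP18} Y.~Hao, A.~Orlitsky, and V.~Pichapati, ``On learning Markov chains,'' in \emph{Adv. Neural Inf. Process. Syst.}, vol.~31, 2018.
\bibitem{HJW21} Y.~Han, S.~Jana, and Y.~Wu, ``Optimal prediction of Markov chains with and without spectral gap,'' in \emph{Adv. Neural Inf. Process. Syst.}, vol.~34, 2021; arXiv:2106.13947.
\bibitem{NPZ14} J.~Norris, Y.~Peres, and A.~Zhai, ``Surprise probabilities in Markov chains,'' arXiv:1408.0822, 2014.
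\bibitem{Bil61} P.~Billingsley, ``Statistical methods in Markov chains,'' \emph{Ann. Math. Statist.}, vol.~32, no.~1, pp.~12--40, 1961.
\bibitem{KOPS15} S.~Kamath, A.~Orlitsky, D.~Pichapati, and A.~T. Suresh, ``On learning distributions from their samples,'' in \emph{Proc. Conf. Learning Theory}, 2015.
\end{thebibliography}

\end{document}
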